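\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Extensions between extreme Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

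\begin{abstract}
In this paper, we determine all graded extensions from the antidominant Verma module to the dominant Verma module in the principal block of category $\mathcal{O}$ for $\mathfrak{sl}_n$, for every $n$. The answer is an explicit combinatorial formula, which includes the extensions that cancel in the $R$-polynomial. We identify these extensions with the syzygies of an ideal of fat diagonals. We then show that each irreducible representation of a symmetric group acting on the syzygies occurs in at most two consecutive homological degrees, and we separate these two degrees.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

The extension groups between Verma modules in category $\mathcal{O}$ are known in few cases. The paper \cite{GJ} led to the expectation that their dimensions are the coefficients of $R$-polynomials, and \cite{Bo} disproved it. Ko and Mazorchuk \cite{KM} showed that an $R$-polynomial records only a graded Euler characteristic. They divided extensions into \emph{expected} and \emph{additional} ones, proved that $\mathfrak{sl}_4$ has no additional extensions, and constructed some in higher rank. The difficulty is that additional extensions cancel in the Euler characteristic.

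We consider, for $\mathfrak{sl}_n$, the two Verma modules which are farthest apart: the antidominant module $\Delta_{w_0}$ and the dominant module $\Delta_e$. By \cite{RSW}, extensions between them form the compactly supported cohomology of the intersection of two opposite big cells in the flag variety. For general $n$, they were known in a few extreme degrees, see \cite{Ca,Ma,BGL}. Related information is given by the cluster methods of \cite{LS} and the spectral sequence of \cite{Mal}. Galashin and Lam \cite{GL} related extensions between Verma modules to Khovanov-Rozansky homology, which gives a complete answer when the associated link is a torus knot. The link of the pair $(w_0,e)$ has $\lceil n/2\rceil$ components. Its homology, computed in \cite{HM}, gives only a torus-equivariant version of the extension groups.

Our main result, Theorem~\ref{thm-main} in Section~\ref{s3}, is a formula for the dimension of $\ext^k(\Delta_{w_0}\langle j\rangle,\Delta_e)$, for all $n$, $k$ and $j$. We do not treat other pairs of Verma modules or other Lie types.

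Put $m=\lfloor (n-1)/2\rfloor$. In Section~\ref{s4} we use the work of Gorsky and Hogancamp \cite{GH} to reduce the problem to the minimal free resolution of an ideal $I_n$ of functions on $(\C^2)^{m+1}$. Theorem~\ref{thm-syz} determines the terms of this resolution as bigraded representations of the symmetric group $\Sy_m$.

In Section~\ref{s5} we realize $I_n$ by varieties of lattices, following \cite{GKM,Ki}. The open subvarieties that we use, and the statistic $\iota$ on partitions, are taken from Carlsson and Mellit \cite{CM}. They study the case of full $\Sy_{m+1}$-symmetry and conjecture that each irreducible representation then occurs in a single homological degree, see also \cite[Conjecture~6.2]{LLL}. For odd $n$ this symmetry is absent. In Section~\ref{s6} we show that each irreducible representation of $\Sy_m$ is confined to two consecutive degrees.

Both degrees do occur, so the equivariant Euler characteristic is still not enough. In Section~\ref{s7} we separate them. For this we let eigenvalues collide with a distinguished one, and organize the resulting homology groups into a module over an exterior algebra. This use of Schur-Weyl and Koszul dualities is modelled on \cite{SS}. Section~\ref{s8} contains special cases.

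\section{Preliminaries}\label{s2}

\subsection{Graded category $\mathcal{O}$}\label{s2.1}

Let $n\geq 2$. We use the conventions of \cite{KM} for the graded principal block $\mathcal{O}_0^{\mathbb{Z}}$ of $\mathfrak{sl}_n$. Thus $\Delta_w$ has its top in degree $0$, the shift $\langle 1\rangle$ sends degree $0$ to degree $-1$, and $\ext$ denotes graded extensions. Set
\[
\E_n(\upsilon,\omega)=\sum_{j,k}\dim\ext^k(\Delta_{w_0}\langle -j\rangle,\Delta_e)\,\upsilon^j\omega^k .
\]
The expected extensions are those with $j+2k=\binom n2$. The coefficient of $\omega^0$ is $\upsilon^{\binom n2}$.

\subsection{Partitions}\label{s2.2}

For a partition $\mu$, let $\mu'$ be its transpose, $[\mu]$ the corresponding irreducible representation, and $f^\mu$ its dimension. Let $d=d(\mu)$ be the number of diagonal boxes of $\mu$. The number of boxes strictly below the diagonal is
\begin{equation}\label{eq-iota}
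\iota(\mu)=\binom d2+\sum_{i>d}\mu_i=\mu'_1+\dots+\mu'_d-\binom{d+1}2 .
\end{equation}
Put $\iota^+(\mu)=\iota(\mu)+d(\mu)$. This function is monotone under inclusion of partitions. Recall that $[\mu]$ contains the trivial representation of $\Sy_{\mu_1}\times\dots\times\Sy_{\mu_d}$ and the sign representation of $\Sy_{\mu'_1}\times\dots\times\Sy_{\mu'_d}$.

We write $\nu\prec\mu$ if $\mu/\nu$ is a horizontal strip, possibly empty. In this case we set
\[
\iota(\mu,\nu)=\begin{cases}\iota(\mu),&\text{$\mu/\nu$ has a box in each of the first $d(\mu)$ columns;}\\
\iota(\mu)+1,&\text{otherwise.}\end{cases}
\]
In the first case, $\iota^+(\nu)=\iota(\mu)$.

\subsection{Weights}\label{s2.3}

By $H_*$ we denote Borel-Moore homology with complex coefficients. For a variety $X$, the weight $-j+i$ part of $H_j(X)$ is said to have \emph{defect} $i$. Defects are non-negative, and the \emph{defect of $X$} is the largest one that occurs. We call $X$ \emph{pure} if this is $0$. The same terminology applies to equivariant homology.

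The defect of a stratified variety is at most the maximum of the defects of its strata. It is subadditive in fibrations with trivial monodromy and is unchanged by affine bundles. The defect of $\C^r\setminus 0$ is $1$.

We will also use \emph{inclusion-exclusion}. Suppose that $X_1,\dots,X_r$ are closed in $X$ and that all intersections $X_J$, including $X_\varnothing=X$, are pure. Then the defect $i$ part of $H_*(X\setminus\bigcup X_j)$ is the $i$-th homology of the complex with terms $\bigoplus_{|J|=i}H_*(X_J)$. Indeed, the Mayer-Vietoris spectral sequence degenerates for weight reasons.

\section{The formula}\label{s3}

From now on, $m=\lfloor (n-1)/2\rfloor$.

A \emph{string} of length $l\geq 1$ is a sequence $p=(p_1,\dots,p_l)$ of non-negative integers with $p_1=0$ and $p_{i+1}-p_i\in\{1,-1,-3,\dots\}$. Set $\area(p)=\sum_i\lfloor p_i/2\rfloor$ and
\[
c(p)=\#\{i<j: p_i-p_j\in\{0,2,4,\dots\}\}-\#\{i<j:p_i-p_j\in\{3,5,7,\dots\}\}.
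\]
A \emph{colored set} is a finite set $C$ of pairs of integers $(u,\kappa)$, with $u\geq0$ and $\kappa\geq1$, in which distinct pairs of the same color $\kappa$ satisfy $|u-u'|\geq 3$. Set $\area(C)=\sum u$. Let $c(C)$ be the sum of the following contributions over all subsets $\{(u,\kappa),(u',\kappa')\}\subset C$ of size two, where $u\leq u'$. A subset contributes $\max(0,2-(u'-u))$, and a further $1$ if $u'-u\in\{1,2\}$ and $\kappa<\kappa'$. Finally, let $c(p,C)$ be the number of choices of $i$ and $(u,\kappa)\in C$ with $0\leq p_i-u\leq2$. Define
\[
\Phi_n=\sum_{\mathrm{length}(p)+2\#C=n}q^{\area(p)+\area(C)}\,t^{c(p)+c(C)+c(p,C)}\prod_{(u,\kappa)\in C}X_\kappa .
\]
We will see that $\Phi_n$ is a symmetric function in $X_1,X_2,\dots$. Let $\Phi_n[X(1-q)]$ be obtained from it by multiplying the $r$-th power sum by $1-q^r$, for all $r$. Define polynomials $H_\nu(q,t)$ by the Schur expansion
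\begin{equation}\label{eq-H}
\Phi_n[X(1-q)]\cdot\sum_{k\geq0}(-1)^kh_k=\sum_\nu H_\nu(q,t)\,s_{\nu'} .
\end{equation}

\begin{theorem}\label{thm-main}
For every $n\geq2$, we have
\[
\E_n(\upsilon,\omega)=(\upsilon+\omega\upsilon^{-1})^{\lfloor n/2\rfloor}\sum_{\mu\vdash m}f^\mu\sum_{\nu\prec\mu}(-\omega)^{-\iota(\mu,\nu)}H_\nu(\upsilon^2,\omega^2\upsilon^{-2}).
\]
\end{theorem}

Let $\mathbf{S}=\C[x_0,\dots,x_m,y_0,\dots,y_m]$. For $0\leq i<j\leq m$, put $e_{ij}=1$ if $n$ is odd and $i=0$, and put $e_{ij}=2$ otherwise. Set $\delta=\sum e_{ij}$ and
\[
I_n=\bigcap_{i<j}(x_i-x_j,\,y_i-y_j)^{e_{ij}}\subset\mathbf{S}.
\]
The group $\Sy_m$ acts on $I_n$ by permuting the indices $1,\dots,m$. We record the degree in $x$ by $q$ and the degree in $y$ by $t$.

\begin{theorem}\label{thm-syz}
For $\mu\vdash m$, the multiplicity space of $[\mu]$ in $\Tor^{\mathbf{S}}_i(I_n,\C)$ has Hilbert series
\[
(-1)^i\sum_{\nu\prec\mu,\ \iota(\mu,\nu)=i}H_\nu(q,t).
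\]
In particular, it is zero unless $i\in\{\iota(\mu),\iota(\mu)+1\}$.
\end{theorem}

We first deduce Theorem~\ref{thm-main} from Theorem~\ref{thm-syz}.

\section{From Verma modules to syzygies}\label{s4}

\subsection{Rouquier complexes}\label{s4.1}

Let $R=\C[x_1,\dots,x_r]$, with $\deg x_i=2$. For a braid $\beta$ on $r$ strands, let $\F_\beta$ be its Rouquier complex of Soergel bimodules. Here $\F_{\sigma_i}=[B_i\to R(1)]$, with $B_i$ in homological degree $0$. The complex $\Hom(R,\F_\beta)$ consists of graded free $R$-modules. Let $\E(\beta)$ be the Poincar\'e polynomial of the cohomology of its reduction modulo $(x_1,\dots,x_r)$, where $\upsilon$ records the internal degree and $\omega$ the homological degree.

By \cite{So}, graded projectives in $\mathcal{O}_0^{\mathbb{Z}}$ correspond to Soergel modules, and morphisms between Soergel modules are the reductions of morphisms between bimodules. Under this correspondence $\Delta_e$ goes to $\C$. The exact sequences $0\to\Delta_w\langle-1\rangle\to\theta_s\Delta_w\to\Delta_{ws}\to0$, for $ws>w$, show that $\Delta_{w_0}$ goes to $\C\otimes_R\F_{\tau_n^{-1}}$, where $\tau_n$ is the positive half twist. Hence $\E_n=\E(\tau_n)$.

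We write $\beta^{[k]}$ for $\beta$ with $k$ strands added on the left.

\begin{lemma}\label{lem-markov}
The polynomial $\E(\beta)$ is invariant under conjugation of $\beta$. Moreover, $\E(\sigma_1\beta^{[1]})=(\upsilon+\omega\upsilon^{-1})\E(\beta)$.
\end{lemma}

\begin{proof}
Reduction modulo $x$ can be replaced by the Koszul complex of $x$. Put $\F=\F_{\sigma_i}$ and $s=(i,i+1)$. Since $\F$ is invertible, tensoring with $\mathrm{id}_\F$ on the left and on the right gives quasi-isomorphisms
\begin{equation}\label{eq-conj}
\Hom(R,\F_\beta)\longrightarrow\Hom(\F,\F\F_\beta)\longleftarrow\Hom(R,\F\F_\beta\F^{-1}).
\end{equation}
The first is linear for the right action $x'_j$ on the middle term, and the second for the left action $x_j$.

The morphism $R\to B_i$ gives a bimodule homotopy $h$ on $\F$, and hence on the middle term. It satisfies $h^2=0$, and its boundary is $x_i-x'_{i+1}=x'_i-x_{i+1}$. For $j\neq i,i+1$, we have $x_j=x'_j$. Let $\partial_j$ be the contractions in the Koszul complex. Then $1+h(\partial_i-\partial_{i+1})$ is an isomorphism between the Koszul complexes of $(x_j)$ and $(x'_{s(j)})$. This proves the first claim. Note that this isomorphism preserves the filtration by Koszul degree and is the identity on the associated graded.

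On the terms of $\F_{\beta^{[1]}}$ we have $x_1=x_1'$. Hence every morphism from $B_1$ to such a term factors through $B_1/(x_1-x'_1)=R(1)$. By adjunction, $\Hom(R,\F_{\sigma_1\beta^{[1]}})$ is therefore the cone of multiplication by $x_1-x_2$ on $\Hom(R,\F_\beta)[x_1]$. This map vanishes after reduction, which gives the second claim.
\end{proof}

Let $\beta_n$ be the pure braid on $m+1$ strands which equals $\tau_{m+1}^4$ for even $n$ and $\tau_{m+1}^2\tau_m^2$ for odd $n$. If the last strand is given the label $0$, its linking numbers are the $e_{ij}$.

\begin{lemma}\label{lem-braid}
We have $\E_n=(\upsilon+\omega\upsilon^{-1})^{\lfloor n/2\rfloor}\E(\beta_n)$.
\end{lemma}

\begin{proof}
Put $r=m+1$, $c=\sigma_{r-1}\cdots\sigma_1$ and $g_k=\prod_{j=1}^k(\sigma_{r+j-1}\cdots\sigma_j)$. For a braid $\beta$ on $r$ strands, we have
\[
\beta g_k=g_k\beta^{[k]}=c^{[1]}\sigma_1(\beta g_{k-1})^{[1]}.
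\]
By Lemma~\ref{lem-markov} and induction, $\E(\beta g_k)=(\upsilon+\omega\upsilon^{-1})^k\E(c^k\beta)$.

For $k=\lfloor n/2\rfloor=n-r$, the braid $\tau_n=\tau_rg_k\tau_k$ is conjugate to $\tau_k\tau_rg_k$. Finally, $c^k\tau_k\tau_r$ is conjugate to $\beta_n$, because $c^r=\tau_r^2$ is central and $\tau_r=\tau_{r-1}c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}, assuming Theorem~\ref{thm-syz}}\label{s4.2}

In \cite{GH}, Rouquier complexes are deformed over $\C[y]$, where each $y_i$ has homological degree $2$ and internal degree $-2$. The deformed complexes are invertible and satisfy the braid relations up to homotopy. The deformation of $\F_{\sigma_i}$ is obtained by adding $\pm(y_i-y_{i+1})h$ to the differential. For the pure braid $\beta_n$, this gives a differential module $\mathsf{C}$ which is free over $\mathbf{S}$ and reduces to $\Hom(R,\F_{\beta_n})$ modulo $y$.

We use the following two results.
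\begin{itemize}
\item The Khovanov-Rozansky homology of $\beta_n$ lies in even homological degrees, by \cite{HM}. For even $n$, the closure of $\beta_n$ is a torus link. For odd $n$, it is the link of the complex denoted there by $\mathbf{C}(10^m,0^m10^m)$.
\item For a positive pure braid with even homology and linking numbers $e_{ij}$, the cohomology of $\mathsf{C}$ is free over $\C[y]$. Up to a shift, it is isomorphic to $\bigcap(x_i-x_j,y_i-y_j)^{e_{ij}}$ as a bigraded $\mathbf{S}$-module. This is \cite[Proposition~5.5]{GH}, see also \cite[Subsection~1.2]{Ki}.
\end{itemize}
Thus $H(\mathsf{C})\cong I_n$, and $I_n$ is free over $\C[y]$. By symmetry, it is also free over $\C[x]$.

The Koszul complex of $(x,y)$ on $\mathsf{C}$ computes $\E(\beta_n)$. Its filtration by Koszul degree gives a spectral sequence with second page $\Tor^{\mathbf{S}}(I_n,\C)$.

The braid $\beta_n$ commutes with $\sigma_1,\dots,\sigma_{m-1}$. We can therefore repeat the argument for \eqref{eq-conj} with the deformed complexes, where conjugation by $\sigma_i$ also interchanges $y_i$ and $y_{i+1}$. We obtain an automorphism of the spectral sequence. On the second page it is induced by an automorphism of $I_n$ which preserves both gradings and is semilinear for $s=(i,i+1)$. Since $\mathrm{End}_{\mathbf{S}}(I_n)=\mathbf{S}$, this automorphism is a scalar multiple of $s$. So all differentials commute with $\Sy_m$.

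From the second page on, they change the index of $\Tor$ by at least $2$. By Theorem~\ref{thm-syz}, they vanish. Hence, up to a monomial factor,
\[
\E(\beta_n)=\sum_i\omega^{-i}\,\mathrm{Hilb}\big(\Tor_i^{\mathbf{S}}(I_n,\C)\big)\big|_{q=\upsilon^2,\ t=\omega^2\upsilon^{-2}} .
\]
Since $I_n$ is free over $\C[x]$, the group $\Tor_i$ lives in $y$-degrees at least $i$. So the lowest term in $\omega$ on the right is $\upsilon^{2\delta}$. As $2\delta+\lfloor n/2\rfloor=\binom n2$, the monomial factor is $1$, by Lemma~\ref{lem-braid} and Subsection~\ref{s2.1}. Theorem~\ref{thm-main} follows.\qed

\section{Varieties of lattices}\label{s5}

\subsection{The family}\label{s5.1}

Let $V_0$ have a basis $v_0,\dots,v_m$, and put $K=\C v_0$. Let $T\subset B\subset P\subset GL(V_0)$ be the diagonal torus, the upper triangular group and the stabilizer of $K$.
\begin{itemize}
\item For odd $n$, put $V_1=V_0/K$ and $\mathfrak{p}=\{\gamma\in\mathrm{End}(V_0):\gamma K=0\}$.
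\item For even $n$, put $V_1=V_0$ and $\mathfrak{p}=\{\gamma\in\mathrm{End}(V_0):\gamma K\subset K\}$.
\end{itemize}
Let $\fn\subset\mathfrak{b}\subset\mathfrak{p}$ consist of the strictly upper triangular and of the upper triangular elements, respectively. Each $\gamma\in\mathfrak{p}$ defines an odd operator $\eps$ on the $n$-dimensional space $V=V_0\oplus V_1$. It is given by the projection $V_0\to V_1$ and by the map $V_1\to V_0$ induced by $\gamma$.

Put $V_j=V_{j\bmod 2}$ and $\mathbf{V}=\prod_{j\geq0}V_j$. This is a $\C[[z,\eps]]$-module, where $z:V_j\to V_{j+2}$ is the identity. Let $Z_\gamma$ be the variety of submodules $L\subset\mathbf{V}$ of finite colength. The leading terms of $L$ form subspaces $F_j\subset V_j$ such that
\begin{equation}\label{eq-hess}
F_j\subset F_{j+2},\qquad \eps F_j\subset F_{j+1},\qquad F_j=V_j\ \text{ for } j\gg0 .
\end{equation}
Let $U_\gamma\subset Z_\gamma$ be the open subset where $F_0$ generates $V_0$ under $\gamma$. We obtain $P$-equivariant families $U\subset Z$ over $\mathfrak{p}$. All arguments below are applied to one colength at a time.

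Stratify $Z$ by the sequence $(\dim F_j)_j$. For a fixed sequence, let $\cH$ be the variety of pairs $(\gamma,F)$ satisfying \eqref{eq-hess}. Let $\cH^\circ\subset\cH$ be the locus where $F_0$ generates.

In a basis of $V$ adapted to $F$, the \emph{position} of a basis vector is the least $j$ for which it lies in $F_j$. Let $\mathfrak{g}_i$ be the space of operators on $V$ with the parity of $i$. Let $\mathfrak{q}_i\subset\mathfrak{g}_i$ be spanned by the elementary maps which raise the position by at most $i$. The next lemma is a variant of the paving argument in \cite{GKM}.

\begin{lemma}\label{lem-bundle}
Consider the points of $\cH$ at which no non-zero homogeneous nilpotent operator commutes with $\eps$ and kills $F_0$. They include all points of $\cH^\circ$. At these points $\cH\to\mathfrak{p}$ is smooth. Over them, the stratum of $Z$ is an iterated affine bundle over $\cH$ of rank $\dim\mathfrak{g}_1/\mathfrak{q}_1$.
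\end{lemma}

\begin{proof}
Let $i\geq0$. An element of $\mathfrak{g}_{i+1}$ which is orthogonal to $\mathfrak{q}_{i+1}$ for the trace form lowers positions. So it is nilpotent and kills $F_0$. Hence the map
\[
\mathrm{ad}\,\eps:\mathfrak{g}_i/\mathfrak{q}_i\to\mathfrak{g}_{i+1}/\mathfrak{q}_{i+1}
\]
is surjective. For $i=0$, this gives smoothness.

The $\C[[z]]$-lattices with leading terms $F$ form one orbit of the group of $\C[[z]]$-automorphisms of $\mathbf{V}$ which preserve leading terms. Solve the condition $\eps L\subset L$ degree by degree. Step $i\geq1$ is an inhomogeneous linear equation whose linear part is the map above. The dimensions of the kernels add up to $\dim\mathfrak{g}_1/\mathfrak{q}_1$.
\end{proof}

\subsection{A compact approximation}\label{s5.2}

For a large integer $D$, let $\widehat\cH$ be the variety of triples $(\gamma,F,\varphi)$, where $(\gamma,F)\in\cH$ and the image of $\varphi:\C^D\to F_0$ generates $V_0$. It is open in a vector bundle over $\cH^\circ$, and its complement has codimension tending to infinity with $D$. So, after any base change, $\widehat\cH$ and $\cH^\circ$ have the same equivariant homology in a range of codimensions which grows with $D$.

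The group $B$ acts freely on $\widehat\cH|_{\mathfrak{b}}$, and
\begin{equation}\label{eq-proper}
\widehat\cH|_{\mathfrak{b}}/B\longrightarrow\mathfrak{b}/\fn\quad\text{is smooth and projective.}
\end{equation}
Smoothness follows from Lemma~\ref{lem-bundle}. For projectivity, note that the pairs $(\gamma,\varphi)$ modulo $B$ are chains of submodules of a free $\C[\gamma]$-module of rank $D$ with one-dimensional subquotients. For fixed eigenvalues, these form an iterated projective bundle. The conditions on $F$ are closed.

\begin{lemma}\label{lem-nilp}
If $\gamma$ is nilpotent, then $\cH^\circ_\gamma$ is pure, and $\widehat\cH_\gamma$ has defect at most $\dim\coker\gamma$.
\end{lemma}

\begin{proof}
Let $P_\eps\subset GL(V_0)\times GL(V_1)$ be the stabilizer of the filtration $(\eps^jV)_j$. Let $\mathfrak{u}$ be the space of odd operators which map each $\eps^jV$ into $\eps^{j+1}V$. The orbit $P_\eps\cdot\eps$ is dense in $\mathfrak{u}$, because it consists of the elements which are surjective on the successive quotients.

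For a $P_\eps$-orbit $O$ of flags, the pairs in $\mathfrak{u}\times O$ which satisfy \eqref{eq-hess} form a vector bundle over $O$. By generic smoothness and equivariance, $\cH_\gamma\cap O$ is smooth. The cocharacter given by a Jordan basis of $\eps$ contracts it to a projective subvariety. Hence it is pure. The generation condition reads $F_0+\gamma V_0=V_0$, so $\cH^\circ_\gamma$ is a union of such intersections.

The fibers of $\widehat\cH_\gamma\to\cH^\circ_\gamma$ are affine bundles over the variety of surjections $\C^D\to\coker\gamma$. This variety has defect $\dim\coker\gamma$, and the monodromy is trivial.
\end{proof}

\section{Bounds for homological degrees}\label{s6}

\subsection{A convolution algebra}\label{s6.1}

For $J\subset\{1,\dots,m\}$, let $\fn_J\subset\fn$ be defined by $\gamma_{i-1,i}=0$ for $i\in J$. Put $\widetilde{\mathcal{N}}=\bigsqcup_JP\times_B\fn_J$, and let
\[
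\A=H^P_*(\widetilde{\mathcal{N}}\times_{\mathfrak{p}}\widetilde{\mathcal{N}})
\]
be the convolution algebra, see \cite{CG}. It has idempotents $1_J$. For any $P$-variety $X$ over $\mathfrak{p}$, it acts on
\[
N(X)=\bigoplus_JN_J(X),\qquad N_J(X)=H^T_*(X|_{\fn_J}),
\]
compatibly with long exact sequences. The algebra $\A$ contains the following elements.
\begin{itemize}
\item The equivariant parameters $y_0,\dots,y_m$. Each $1_J\A$ is free of finite rank over $\C[y]$, since the fiber product is stratified by vector bundles over the orbits in $P/B\times P/B$.
\item For $i\notin J$, the push-forward $g_i:N_{J\cup i}\to N_J$ and the Gysin map $r_i:N_J\to N_{J\cup i}$. Both compositions equal $\alpha_i=\pm(y_{i-1}-y_i)$. Maps with different indices commute.
\item The Springer action of $\Sy_m$ on $N_\varnothing$, which comes from the Grothendieck-Springer sheaf of $GL(V_0/K)$. Similarly, the permutations of $\{a+1,\dots,m\}$ act on all $N_J$ with $J\subset\{1,\dots,a\}$. They commute with $g_i$ for $i\leq a$.
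\end{itemize}
For $i\geq2$, the image of $g_i$ in $N_\varnothing$ is the $\C[y]$-span of the $(-1)$-eigenspace of the transposition $(i-1,i)$. This is the Springer correspondence for $GL_2$, applied to the minimal parabolic subgroup: the sign summand is the one supported on the zero orbit.

Let $\w$ be a word of length $m$ in the letters $+,\circ,-$. For an $\A$-module $N$, let $C(\w;N)$ be the total complex of the following $(m+1)$-dimensional cube. In direction $0$, use the map $y_0$. In direction $i\geq1$, use $g_i$, $\alpha_i$ or $r_i$, according to whether $\w_i$ is $+$, $\circ$ or $-$. The complex lies in homological degrees $0,\dots,m+1$, and all $y_i$ act on it null-homotopically.

The complex $C(\w;\A)$ consists of projective right $\A$-modules. It is also a complex of length $m+1$ of finite free $\C[y]$-modules, with finite dimensional homology. By the acyclicity lemma \cite{PS}, it is a resolution of a finite dimensional right $\A$-module $Q(\w)$. Thus
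\[
H_i(C(\w;N))=\Tor_i^\A(Q(\w),N).
\]
The factorization $\alpha_i=g_ir_i$ gives short exact sequences
\begin{equation}\label{eq-ses}
0\to Q(\cdots-\cdots)\to Q(\cdots\circ\cdots)\to Q(\cdots+\cdots)\to0
\end{equation}
at every position, with the other letters arbitrary. Sequences at different positions commute.

Put $Q_k=Q(+^{m-k}\circ^k)$. It carries an action of $\Sy_k$, which permutes the last $k$ indices. By \eqref{eq-ses} and the description of the image of $g_i$, we have the following rule.
\begin{quote}
$(*)$ Replace some of the last $k-1$ letters of $+^{m-k}\circ^k$ by $+$. The result is the module of coinvariants of $Q_k$ for the corresponding Young subgroup. If we replace them by $-$, we get the sign isotypic part instead.
\end{quote}
In particular, the surjections $Q_{k+1}\to Q_k$ are $\Sy_k$-equivariant. The composition $Q_{k+2}\to Q_k$ is invariant under the transposition of the two indices that are lost.

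\subsection{The bounds}\label{s6.2}

A word $\w$ in the letters $+,\circ$ cuts $\{0,\dots,m\}$ into intervals, called \emph{blocks}: the indices $i-1$ and $i$ lie in the same block if $\w_i=+$. Let $\w^\vee$ be obtained from $\w$ by replacing each $+$ by $-$.

\begin{proposition}\label{prop-bounds}
Select either the first $r$ blocks of $\w$, or the $r$ blocks which follow the first one. Assume that all other blocks are singletons, and that the selected blocks have total size $b$. Then all $N_J(U)$ are pure, and
\begin{enumerate}[$($a$)$]
\item $\Tor_i^\A(Q(\w),N(U))=0$ for $i>\binom r2+m+1-b$;
\item $\Tor_i^\A(Q(\w^\vee),N(U))=0$ for $i<b-\binom{r+1}2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq-proper} and Lemma~\ref{lem-bundle}, each $N_J(\widehat\cH)$ is the homology of a smooth projective variety. So it is pure. Letting $D$ grow, we see that $N_J(\cH^\circ)$ is pure. Therefore $N(U)$ is pure and has a finite filtration whose subquotients are shifts of the modules $N(\cH^\circ)$. It is enough to prove the bounds for these.

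Let $X$ be $\cH^\circ$ or $\widehat\cH$, and put $\eta=0$ or $\eta=1$, respectively. We claim that
\begin{equation}\label{eq-claim}
H_i(C(\w;N(X)))=0\quad\text{ for }\quad i>\eta r+\tbinom r2+m+1-b .
\end{equation}
For $\eta=0$, this is (a). For $\eta=1$, Poincar\'e duality interchanges $g_i$ and $r_i$. It identifies the dual of $H_i(C(\w;N(X)))$ with $H_{m+1-i}(C(\w^\vee;N(X)))$. This gives (b) for $\widehat\cH$, and then for $\cH^\circ$ by letting $D$ grow.

To prove \eqref{eq-claim}, multiply $X|_\fn$ by a line of weight $y_0$, and by a line of weight $\alpha_i$ for each $\w_i=\circ$. Remove the zero loci of the new coordinates, and those of $\gamma_{i-1,i}$ for $\w_i=+$. The torus $T$ acts simply transitively on the values of these $m+1$ coordinates. By inclusion-exclusion, $H_i(C(\w;N(X)))$ is the defect $i$ part of the homology of $X$ restricted to
\[
\{\gamma\in\fn:\gamma_{i-1,i}=1\text{ whenever }\w_i=+\}.
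\]
Conjugating by unipotent matrices, and dropping an affine factor, we may assume that the diagonal blocks of $\gamma$ are Jordan blocks.

We now remove the blocks one at a time, starting with the last. Suppose that it has size $a$. Let $M$ be the span of the other blocks, fix $\gamma'=\gamma|_M$, and put $\ell=\dim\coker\gamma'$. We estimate the defect of $X$ over the affine space of all $\gamma$ which extend $\gamma'$. Up to unipotent conjugation, $\gamma$ depends only on its extension class in $M/\gamma'^aM$. Write $M$ as a sum of $\ell$ cyclic modules, one of which has socle $K$.

The units of $\C[[\gamma']]$ act separately on the summands and preserve $K$. Their orbits on $M/\gamma'^aM$ are products of an affine space and at most $\ell$ copies of $\C^*$. The family $X$ is trivial along each orbit. So the defect grows by at most $\ell$, and $\dim\coker\gamma\leq\ell+1$.

For $a=1$ we can do better. Order the summands by length, putting the one which contains $K$ first among those of its length. Then all triangular automorphisms of $M/\gamma'M$ lift to automorphisms of $M$ which preserve $K$. Their orbits are $\{0\}$ and products of $\C^*$ with an affine space. On the latter orbits, $\dim\coker\gamma=\ell$. So a bound $\eta\dim\coker\gamma+c$ for the defect turns into the bound $\eta\dim\coker\gamma'+c+1$.

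If the first block is not selected, we remove it before all others, by passing to $V_0/K$. The transpose of the last argument gives the same estimate, and there is no longer a line to preserve.

By Lemma~\ref{lem-nilp}, we start with the bound $\eta\dim\coker\gamma$. Removing the $m+1-b$ singletons adds $m+1-b$. A matrix with $j$ Jordan blocks on its diagonal has a cokernel of dimension at most $j$. So at this stage the defect is at most $\eta r+m+1-b$, and removing the $j$-th selected block adds at most $j-1$. This proves \eqref{eq-claim}.
\end{proof}

\subsection{Characters}\label{s6.3}

We grade homology by the colength, recorded by $q$, and by $\delta$ minus the dimension of a cycle in a fiber of the family, recorded by $t$. For classes which are not pure, dimension means minus half the weight. Let $G_k$ be the graded Frobenius character of the virtual $\Sy_k$-module $\sum_i(-1)^i\Tor_i^\A(Q_k,N(U))$.

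\begin{proposition}\label{prop-char}
\hfill
\begin{enumerate}[$($a$)$]
\item We have $\Tor_i^\A(Q_m,N(U))\cong\Tor_i^{\mathbf{S}}(I_n,\C)$ as bigraded $\Sy_m$-modules.
\item The sum $\sum_kG_k$ is obtained from $\Phi_n[X(1-q)]$ by the involution $s_\nu\mapsto s_{\nu'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $a=m-k$. Consider those $\gamma\in\mathfrak{b}$ whose upper left corner of size $a+1$ is a nilpotent Jordan block. We regard $U$, restricted to such $\gamma$, as a family over the last $k$ diagonal entries. For $a=0$ and even $n$, we also allow $\gamma_{00}$ to vary.

We claim that the homology of the fibers, taken equivariantly for the subtorus of $T$ which is scalar on the corner, is a constant sheaf. For $\widehat\cH$, it is the homology of the complement of a relative normal crossing divisor in a base change of \eqref{eq-proper}. The divisor is given by $\gamma_{01}\cdots\gamma_{a-1,a}=0$. This proves the claim for $\widehat\cH$. It follows for $\cH^\circ$ by letting $D$ grow, and for $U$ by stratification.

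A general fiber is the product of an affine space with $U_\gamma$, where $\gamma$ is the sum of the Jordan block and a general diagonal matrix. By its construction, the Springer action on the special fiber corresponds to the monodromy action on the general one. It follows that $N_\varnothing(U)\cong H_*^T(U_\gamma)$ for general diagonal $\gamma$. It also follows that $G_k$ is the virtual character of $H_*(U_\gamma)$, for $\gamma$ as just described.

(a) Let $\gamma$ be general diagonal. Then $\mathbf{V}$ is the normalization of a plane curve with branches $\eps^2=\gamma_{ii}z$, where for odd $n$ the branch $i=0$ is replaced by $\eps=0$. The intersection numbers of the branches are the $e_{ij}$. Let $x_i$ act on $Z_\gamma$ by a uniformizer of the $i$-th branch.

The operator $\eps$ is regular semisimple. By Lemma~\ref{lem-bundle}, the variety $Z_\gamma$ is therefore stratified by affine bundles over smooth projective varieties. So $H_*^T(Z_\gamma)$ is free over $\C[y]$. Localization embeds it into $\C(y)[x]$, and monodromy acts by permuting the variables. We claim that
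\[
H_*^T(Z_\gamma)=\prod_{i<j}(y_i-y_j)^{-e_{ij}}\cdot I_n .
\]
Both sides are free over $\C[y]$, so it is enough to compare them at primes of height one. Only the primes $(y_i-y_j)$ matter. There the localization theorem reduces the claim to a curve with two smooth branches and intersection number $e=e_{ij}$. In that case $Z_\gamma$ is the positive part of an unramified affine Springer fiber for $GL_2$. Its equivariant homology is $(y_i-y_j)^{-e}(x_i-x_j,y_i-y_j)^e$, by \cite[Theorem~1.1]{Ki}; see \cite{CM} for the passage to the positive part.

The complement of $U_\gamma$ is $\bigcup_ix_iZ_\gamma$, and these closed subsets intersect in the translates of $Z_\gamma$ by squarefree monomials. Since $I_n$ is free over $\C[x]$, inclusion-exclusion gives $N_\varnothing(U)\cong I_n/(x)I_n$. Taking the Koszul homology of $y$, we get (a).

(b) Write $V=V'\oplus V''$, where $\eps$ is regular nilpotent on $V'$ and invertible on $V''$. Then $\dim V'=n-2k$. Let $Z'\subset Z_\gamma$ be the locus where the projection of $F_0$ generates $V'$. By inclusion-exclusion for the $k$ branches in $V''$, the character $G_k$ is obtained from that of $H_*(Z')$ by the substitution $X\mapsto X(1-q)$.

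Lemma~\ref{lem-bundle} applies to all strata of $Z'$. We refine them by the relative position of $F$ and $V''$, and by Schubert cells for the Jordan flag of $V'$. The map $\mathrm{ad}\,\eps$ is bijective on $\Hom(V',V'')$. So each piece is an iterated affine bundle over a product of two factors.

The first factor is the intersection of \eqref{eq-hess} for $V'$ with a Schubert cell. It is non-empty and satisfies the generation condition exactly when the positions of the Jordan basis form a string $p$. Averaging over the dense Borel orbit of $\eps|_{V'}$ shows that it has the point count of an affine space of the expected dimension.

The second factor is a regular semisimple Hessenberg variety in a partial flag variety of $\C^k$. It is indexed by $u_1\leq\dots\leq u_k$, where the $j$-th branch supplies basis vectors in positions $u_j$ and $u_j+1$. Its graph joins $i$ and $j$ when $|u_i-u_j|\leq2$.

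The colength is $\area(p)+\sum u_j$. Counting elementary maps as in Lemma~\ref{lem-bundle}, we find that the dimension of the piece is the sum of the following terms:
\begin{itemize}
\item $\min(u_j-u_i,2)$, for each $i<j$;
\item $1$, for each vector of $V'$ in a position $p_i$ and each later basis vector of $V'$, or basis vector of $V''$, in a position $\pi$, such that $\pi-p_i\in\{2,4,\dots\}$ or $p_i-\pi\in\{3,5,\dots\}$.
\end{itemize}
Now $\delta$ is the number of pairs of basis vectors of equal parity. Hence $\delta$ minus this dimension equals
\[
c(p)+\#\{(i,j):0\leq p_i-u_j\leq2\}+\sum_{i<j}\max(0,2-(u_j-u_i)).
\]

Finally, we use the theorem of Brosnan and Chow \cite{BC}. It states that the cohomology of a regular semisimple Hessenberg variety of full flags, twisted by the sign, has graded character $\sum_\kappa t^{\mathrm{asc}(\kappa)}\prod_j X_{\kappa_j}$. The sum is over proper colorings of the graph, and $\mathrm{asc}(\kappa)$ counts the edges $i<j$ with $\kappa_i<\kappa_j$. Passing to partial flags divides this by the $t$-factorials of the multiplicities in $u$. This amounts to keeping only the colorings which decrease along equal values of $u$. These are the colored sets, and we obtain $\Phi_n$.
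\end{proof}

\section{Separation of the two degrees}\label{s7}

In this section we prove Theorem~\ref{thm-syz}. The case $m=0$ is trivial, so let $m\geq1$.

\subsection{A module over an exterior algebra}\label{s7.1}

Fix a colength and a resolution $P_\bullet$ of $N(U)$ by finitely generated graded projective $\A$-modules. Let $\cE_k$ be the cochain complex dual to $Q_k\otimes_\A P_\bullet$. For $\nu\vdash k$, let $\cE^\nu$ be the multiplicity complex of $[\nu]$ in $\cE_k$.

Apply Proposition~\ref{prop-bounds} together with rule $(*)$ and \eqref{eq-iota}. First select the block of $0$ and $d(\nu)$ further blocks, whose sizes are the first rows of $\nu$. This gives
\begin{equation}\label{eq-up}
H^i(\cE^\nu)=0\quad\text{ for } i>\iota^+(\nu).
\end{equation}
Now fix $\mu\vdash m$ and put $d=d(\mu)$. Leave the block $\{0\}$ unselected, and select the first $d$ rows of $\mu$ in (a) and the first $d$ columns in (b). This gives
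\begin{equation}\label{eq-two}
H^i(\cE^\mu)=0\quad\text{ unless } i\in\{\iota(\mu),\iota(\mu)+1\}.
\end{equation}

By Proposition~\ref{prop-char} and \eqref{eq-H}, we have
\begin{equation}\label{eq-G}
\sum_kG_k\equiv\Big(\sum_\nu H_\nu s_\nu\Big)\Big(\sum_jh_j\Big).
\end{equation}
By Pieri's rule, the Euler characteristic of $\cE^\mu$ is $\sum_{\nu\prec\mu}H_\nu$. Here and below, Euler characteristics are summed over all colengths and graded as for the dual spaces. It remains to compute $H^{\iota(\mu)}(\cE^\mu)$.

Let $W=\C^m$, let $W_d$ be the span of the first $d$ basis vectors, and let $\mathbb{S}_\lambda$ denote the Schur functors. Put
\[
\cG_k=(\cE_k\otimes\mathrm{sgn}\otimes W^{\otimes k})_{\Sy_k}=\bigoplus_{\nu\vdash k}\cE^\nu\otimes\mathbb{S}_{\nu'}W .
\]
By the last paragraph of Subsection~\ref{s6.1}, the maps $\cE_k\to\cE_{k+1}$ make $\cG=\bigoplus_{k\leq m}\cG_k$ into a complex of $GL(W)$-equivariant modules over $\bigwedge W$. On the projective space $\mathbb{P}$ of lines in $W_d$, consider the total complex
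\[
\mathcal{B}=\big[\cdots\to\cG_{m-2}\otimes\mathcal{O}(-2)\to\cG_{m-1}\otimes\mathcal{O}(-1)\to\cG_m\otimes\mathcal{O}\big],
\]
whose last term is not shifted.

The cohomology of $\mathcal{O}(-j)$ vanishes for $0<j<d$. For $j\geq d$, it is $\mathrm{Sym}^{j-d}W_d\otimes\det W_d$, in degree $d-1$. These spaces form the Koszul resolution of the trivial $\bigwedge W_d$-module, twisted by $\det W_d$. So we have a triangle
\begin{equation}\label{eq-tri}
\big(\C\otimes^{\mathrm{L}}_{\bigwedge W_d}\cG\big)_{m-d}\otimes\det W_d\longrightarrow\cG_m\longrightarrow\mathrm{R}\Gamma(\mathbb{P},\mathcal{B}),
\end{equation}
which is equivariant for the stabilizer of $W_d$.

Let $\mathfrak{u}=\Hom(W/W_d,W_d)$ be the nilradical of this stabilizer. Apply to \eqref{eq-tri} the functor which takes derived $\mathfrak{u}$-invariants, followed by the multiplicity of the irreducible module of the Levi subgroup with highest weight $\mu'$.

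Recall Kostant's theorem \cite{Ko}. It says that $H^j(\mathfrak{u},\mathbb{S}_\lambda W)$ is the sum of the Levi modules with highest weights $w(\lambda+\rho)-\rho$, over the minimal coset representatives $w$ of length $j$. So the middle term becomes $\cE^\mu$, and we get a triangle
\[
\cE^+\longrightarrow\cE^\mu\longrightarrow\cE^- .
\]

\subsection{The two outer terms}\label{s7.2}

\begin{lemma}\label{lem-minus}
We have $H^i(\cE^-)=0$ for $i\leq\iota(\mu)$.
\end{lemma}

\begin{proof}
Consider the fiber of $\mathcal{B}$ at the $d$-th coordinate line, and its part of weight $(b_1,\dots,b_m)$. Put $j=b_d$. By rule $(*)$, this part is dual to the tensor product of $P_\bullet$ with the complex
\[
Q(\circ-^{j-1}\mathbf{v})\to Q(+\circ-^{j-2}\mathbf{v})\to\dots\to Q(+^{j-1}\!\circ\mathbf{v})\to Q(+^j\mathbf{v}).
\]
Here $\mathbf{v}$ is the concatenation of the words $\circ-^{b_c-1}$, over all $c\neq d$ with $b_c>0$.

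Each differential is the composition of a surjection and an injection from \eqref{eq-ses}. So this complex is spliced from the short exact sequences
\[
0\to Q(+^a-^{j-a}\mathbf{v})\to Q(+^a\!\circ-^{j-a-1}\mathbf{v})\to Q(+^{a+1}-^{j-a-1}\mathbf{v})\to0 .
\]
Its only cohomology is $Q(-^j\mathbf{v})$, in the first term. Replacing the letters $-$ which come from the indices $c>d$ by $\circ$ makes this module a direct summand of a larger one. To that module we apply Proposition~\ref{prop-bounds}(b), with at most $d$ selected blocks, of total size $b_1+\dots+b_d+1$.

The scalars of $GL(W_d)$ act trivially on $\mathbb{P}$, and $GL(W_d)$ acts transitively. We conclude that the part of $\mathcal{B}$ on which these scalars have weight $b$ has cohomology only in degrees at least $b+1-\binom{d+1}2$. The same then holds for $\mathrm{R}\Gamma(\mathbb{P},\mathcal{B})$.

The $\mathfrak{u}$-cohomology lies in non-negative degrees, and only the weights $b\geq\mu'_1+\dots+\mu'_d$ contribute to $\cE^-$. The claim follows from \eqref{eq-iota}.
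\end{proof}

\begin{lemma}\label{lem-plus}
We have $H^i(\cE^+)=0$ for $i>\iota(\mu)$. The Euler characteristic of $\cE^+$ is the sum of $H_\nu$ over all $\nu\prec\mu$ with $\iota(\mu,\nu)=\iota(\mu)$.
\end{lemma}

\begin{proof}
First replace $\cG$ by the free module $\bigwedge W\otimes\mathbb{S}_{\nu'}W$. The left term of \eqref{eq-tri} becomes a homogeneous component of
\[
\mathbb{S}_{\nu'}W\otimes\textstyle\bigwedge(W/W_d)\otimes\det W_d ,
\]
and $\mathfrak{u}$ acts trivially on the last two factors. By the theorems of Kostant and Pieri, a contribution requires
\[
w(\nu'+\rho)-\rho=\mu'-\epsilon,
\]
where $\epsilon$ is a vector of zeros and ones whose first $d$ entries are $1$. The vector $\mu'-\epsilon+\rho$ is weakly decreasing, so $w=1$. Thus the result is one-dimensional, in degree $0$, if $\nu\prec\mu$ and $\iota(\mu,\nu)=\iota(\mu)$. Otherwise it is zero.

Now use the bar resolution of $\cG$. Its terms are $\bigwedge W\otimes(\bigwedge^{>0}W)^{\otimes j}\otimes\cG$, and only finitely many of them matter in degrees at most $m$. Their spaces of generators are sums of complexes $\cE^\kappa\otimes\mathbb{S}_{\nu'}W$ with $\kappa\subset\nu$.

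It follows that $\cE^+$ is an iterated extension of complexes $\cE^\kappa[j]$, with $j\geq0$ and
\[
\iota^+(\kappa)\leq\iota^+(\nu)=\iota(\mu).
\]
So \eqref{eq-up} gives the vanishing. By \eqref{eq-G}, the alternating sum of the multiplicities of $\mathbb{S}_{\nu'}W$ among the generators is $H_\nu$. This gives the Euler characteristic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-syz}}\label{s7.3}

By Lemma~\ref{lem-minus}, the map $H^i(\cE^+)\to H^i(\cE^\mu)$ is an isomorphism for $i\leq\iota(\mu)$. By \eqref{eq-two} and Lemma~\ref{lem-plus}, the only cohomology of $\cE^+$ is therefore $H^{\iota(\mu)}(\cE^\mu)$. Lemma~\ref{lem-plus} gives its Hilbert series.

The remaining terms of the Euler characteristic $\sum_{\nu\prec\mu}H_\nu$ belong to degree $\iota(\mu)+1$, by \eqref{eq-two}. Proposition~\ref{prop-char}(a) completes the proof of Theorem~\ref{thm-syz}, and with it the proof of Theorem~\ref{thm-main}.\qed

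\section{Special cases}\label{s8}

\subsection{Small rank}\label{s8.1}

Put $[j]=q^j+q^{j-1}t+\dots+t^j$ and $\zeta=\omega\upsilon^{-2}$.

For $n=3$, we have $H_\varnothing=[1]$ and $H_{(1)}=-qt$. For $n=4$, we have $H_\varnothing=[2]$ and $H_{(1)}=-qt[1]$. Thus
\[
\E_3=\upsilon^3(1+\zeta)(1+\zeta+\zeta^2),\qquad \E_4=\upsilon^6(1+\zeta)^2(1+\zeta+\dots+\zeta^4).
\]
All these extensions are expected, in agreement with \cite{KM}.

For $n=5$, we have
\[
H_\varnothing=[4]+qt[1],\quad H_{(1)}=-qt[3]-q^2t^2,\quad H_{(2)}=q^2t^2,\quad H_{(1,1)}=q^2t^2[2].
\]
This gives
\[
\E_5=\upsilon^{10}(1+\zeta)^2\big(1+2\zeta+\dots+2\zeta^7+\zeta^8+\upsilon^{-2}(\zeta^2+\zeta^3+\zeta^4)\big).
\]
For $n=6$, the result is
\begin{multline*}
\E_6=\upsilon^{15}(1+\zeta)^3\big(1+2\zeta+\dots+2\zeta^{11}+\zeta^{12}\\
+\upsilon^{-2}(\zeta^2+2\zeta^3+\dots+2\zeta^7+\zeta^8)+\upsilon^{-4}\zeta^4\big).
\end{multline*}
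The terms with a negative power of $\upsilon$ in the brackets are the additional extensions. The total dimensions are $76$ and $296$. The absolute values of the coefficients of the corresponding $R$-polynomials add up to only $52$ and $104$.

\subsection{Total dimensions}\label{s8.2}

Let $a_l$ be the number of strings of length $l$. For $l=1,2,\dots$, these numbers are $1,1,2,3,7,12,30,55,143,\dots$. Put $a_0=1$, and $a_l=0$ for $l<0$.

\begin{corollary}\label{cor-total}
Define integers $\mathrm{h}_\nu$ by
\[
\sum_\nu\mathrm{h}_\nu s_\nu=\Big(\sum_{|\kappa|\leq m}a_{n-2|\kappa|}\det\big(a_{2(\kappa_i-i+j)}\big)_{i,j}\,s_\kappa\Big)\cdot\sum_{k\geq0}(-1)^ke_k .
\]
Then
\[
\dim\Ext^\bullet_{\mathcal{O}}(\Delta_{w_0},\Delta_e)=2^{\lfloor n/2\rfloor}\sum_{\mu\vdash m}f^\mu\sum_{\nu\prec\mu}(-1)^{\iota(\mu,\nu)}\mathrm{h}_\nu .
\]
\end{corollary}

\begin{proof}
Let $\lambda\vdash k$. By rule $(*)$ and the proof of Proposition~\ref{prop-bounds}, the value of $\langle G_k,h_\lambda\rangle$ at $q=t=1$ is a topological Euler characteristic. It is that of $U$, restricted to the matrices with Jordan blocks of sizes $m-k+1,\lambda_1,\lambda_2,\dots$ on the diagonal.

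We may pass to the fixed points of the torus which is scalar on each block. They form a product over the blocks, and each factor is counted by strings, as in the proof of Proposition~\ref{prop-char}(b). So the value is $a_{n-2k}\prod_ia_{2\lambda_i}$. The Jacobi-Trudi formula and \eqref{eq-G} give $\mathrm{h}_\nu=H_\nu(1,1)$. Now apply Theorem~\ref{thm-main}.
\end{proof}

The first values are as follows:
\[
\begin{array}{c||c|c|c|c|c|c|c|c}
n&2&3&4&5&6&7&8&9\\ \hline
\dim\Ext^\bullet_{\mathcal{O}}(\Delta_{w_0},\Delta_e)&2&6&20&76&296&1256&5296&23984
\end{array}
\]

\end{document}
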